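\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\pref}{\psi_{\mathrm{ref}}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the resonance expansion for open\\ quantum systems with time-dependent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
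\maketitle

\begin{abstract}
We give a short proof of the theorem of Merkli and Starr that expresses the evolution of a finite system, coupled to a thermal Fermi gas through a piecewise constant Hamiltonian, as a sum over paths of resonances. The reduced dynamics is a contraction, and Duhamel's formula turns this fact into a bound on the deformed propagator that holds for all times. This bound replaces the resolvent representation of the dynamics and the estimate of its continuous part. The remainder we obtain is of second order in the coupling, uniformly in the durations of the steps. An example shows that it cannot also be uniform in their number.
\end{abstract}

\section{Introduction and outline of main results}

We consider a $d$-level system $\rS$ coupled to a reservoir $\rR$ of free fermions at inverse temperature $\beta$. The Hamiltonian is changed abruptly a finite number of times. The main theorem of Merkli and Starr \cite[Theorem 2.1]{MS} describes the resulting evolution of $\rS$ in terms of resonances, with an error that is small in the coupling however long the steps last. Our aim is a simpler proof of that theorem.

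The resonances in question are eigenvalues of a complex translated Liouville operator, a construction due to Jak\v si\'c and Pillet \cite{JP1,JP2}; see \cite{BBJPP} for a recent account. For constant Hamiltonians and Bose reservoirs, expansions valid at all times were derived in \cite{MSB,M1}, with an error of second order. Less regular couplings have been treated by Mourre theory \cite{M2} and, for the long-time limit, by polymer expansions \cite{DK}. The argument of \cite{MS} follows \cite{MSB}. It writes each propagator as an inverse Laplace transform, continues the resolvent in the deformation parameter, moves an infinite contour across the resonances, and quotes from \cite{MSB} a bound on the remaining integral. None of these four steps is needed below.

During the $j$th step, which has duration $t_j\geq0$, the Hamiltonian is
\begin{equation}
H^j=H^j_\rS+H_\rR+\lambda_jv^j,\qquad j=1,\dots,N.
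\end{equation}
Here $H^j_\rS$ is self-adjoint on $\h_\rS=\mathbb C^d$, $H_\rR=\dd\Gamma(|k|^2)$ and $\lambda_j\in\mathbb R$. The operator $v^j$ is a finite sum of terms $G\otimes\phi(g)$, with $G=G^*$, $g\in L^2(\mathbb R^3)$ and $\phi(g)=2^{-1/2}[a^*(g)+a(g)]$. We write $\alpha_N$ for the Heisenberg evolution through all $N$ steps, and $\lmax=\max_j|\lambda_j|$. To a form factor $g$, written in spherical coordinates, one associates the function
\begin{equation}\label{tau}
(\tau_\beta g)(u,\sigma)=\frac{|u|^{1/4}}{\sqrt{2(1+\e^{-\beta u})}}
\begin{cases}g(\sqrt u,\sigma),&u\geq0,\\ \overline g(\sqrt{-u},\sigma),&u<0,\end{cases}
\end{equation}
on $\mathbb R\times S^2$. We use the two assumptions of \cite{MS}.

\begin{itemize}
\item[\textbf{(R)}] \emph{Translation analyticity.} There is a $\theta_0>0$ with the following property. If $g$ occurs in some $v^j$ and $h$ is $\tau_\beta g$ or $\e^{-\beta u}\tau_\beta g$, then $\theta\mapsto h(\cdot+\theta,\cdot)$ extends from $\mathbb R$ to an analytic map of the strip $|\im\theta|<\theta_0$ into $L^2(\mathbb R\times S^2)$.

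\item[\textbf{(S)}] \emph{Complete splitting.} For small $\lambda_j\neq0$ the resonances $\varepsilon^j(r)$ of step $j$ are simple. As $\lambda_j\to0$, their eigenprojections tend to limits $|\eta^j(r)\rangle\langle\widetilde\eta^j(r)|$, with $\eta^j(r),\widetilde\eta^j(r)\in\h_\rS\otimes\h_\rS$.
\end{itemize}

Resonances are defined in Section \ref{model}. The second sentence of (S) spells out the definition of $\eta^j(r)$ and $\widetilde\eta^j(r)$ in \cite{MS}, where they are the zeroth order terms of the right and left resonance eigenvectors. All of (S) holds if the level shift operators have simple spectrum (Lemma \ref{split}).

\subsection{Dynamics of $\rS$}

Let the initial state $\omega_0$ be the product of any state of $\rS$ with the equilibrium state of $\rR$, and let $A$ be an observable of $\rS$. Theorem \ref{main} says that
\begin{equation}\label{expansion}
\omega_0(\alpha_N(A))=\sum_{r_1,\dots,r_N}\e^{\ii\sum_jt_j\varepsilon^j(r_j)}\rho_{r_1,\dots,r_N}(A)+O(\lmax^2),
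\end{equation}
uniformly in $t_1,\dots,t_N\geq0$. The weight $\rho_{r_1,\dots,r_N}(A)$ is a matrix element of
\begin{equation}\label{Pi0}
\Pi_0(r_1,\dots,r_N)=|\eta^1(r_1)\rangle\langle\widetilde\eta^1(r_1)|\cdots|\eta^N(r_N)\rangle\langle\widetilde\eta^N(r_N)|.
\end{equation}
The statement in \cite{MS} is \eqref{expansion} with the larger remainder $O(\lmax)$.

\medskip
\emph{Discussion of the proof.} -- Let $P$ project onto the reservoir vacuum, let $\Pb=\one-P$, and let $T$ be the product of the deformed propagators of the steps. The block $PTP$ is the reduced dynamics, so it is bounded at all times. The uncoupled deformed dynamics decays exponentially on $\Ran\Pb$. Duhamel's formula then gives $PT\Pb=O(\lmax)$ at all times. The component of a resonance eigenvector in $\Ran\Pb$ is also $O(\lmax)$. Applying $PT$ to the eigenvectors of the last step therefore splits off that step, with an error $O(\lmax^2)$.

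-- The bound on $PT\Pb$ and this use of it are what we believe to be new. The other ingredients are known. The norm in which the reduced dynamics contracts comes from the theory of repeated interactions \cite{BJM1}, and powers of a deformed propagator are studied in \cite{BJM2}. The reduction to a matrix in Proposition \ref{bloch} is Bloch's effective Hamiltonian \cite{Bl}, a variant of which is used in \cite{JP1}. In a related spirit, boundedness of the exact evolution is used in \cite{NR,AN} to estimate the residual term in a master equation.

\subsection{An application}

It is suggested in \cite{MS}, in the first remark after the main theorem, that the remainder may be $O(\lmax)$ uniformly in $N$. We show in Section \ref{appl} that this fails for a spin whose coupling alternates in sign. The same spin model shows that the lemma opening Section 2.2.4 of \cite{MS}, which serves there to separate consecutive steps, does not hold uniformly in time. Proposition \ref{apriori} takes over its role.

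\section{Resonance theory in the time domain}

Section \ref{model} fixes the notation. Section \ref{proof} contains the precise form of \eqref{expansion} and its proof.

\subsection{Description of the model}\label{model}

We work in the Araki--Wyss representation \cite{AW}, on $\h=\h_\rS\otimes\h_\rS\otimes\mathcal F$. Here $\mathcal F$ is the antisymmetric Fock space over $L^2(\mathbb R\times S^2)$, with vacuum $\psi_\rR$ and number operator $\cN$. Fix an orthonormal basis $(\varphi_k)$ of $\h_\rS$, denote complex conjugation of matrices in this basis by a bar, and put
\[
\pref=d^{-1/2}\sum_k\varphi_k\otimes\varphi_k\otimes\psi_\rR,\qquad
P=\one\otimes\one\otimes|\psi_\rR\rangle\langle\psi_\rR|.
\]
We identify $\Ran P$ with $\h_\rS\otimes\h_\rS$. Let $\mm_\rS$ and $\mm_\rS'$ be the matrix algebras of the first and the second factor. The observables form the von Neumann algebra $\mm$ generated by $\mm_\rS$ and all $\phi(\tau_\beta g)$, $g\in L^2(\mathbb R^3)$. The evolution is
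\[
\alpha_N(A)=\e^{\ii t_1L^1}\cdots\e^{\ii t_NL^N}A\,\e^{-\ii t_NL^N}\cdots\e^{-\ii t_1L^1},
\]
where
\[
L^j=L^j_0+\lambda_jV^j,\qquad L^j_0=L^j_\rS+\dd\Gamma(u),\qquad
L^j_\rS=H^j_\rS\otimes\one-\one\otimes\overline{H^j_\rS},
\]
and $V^j\in\mm$ is the sum of the terms $G\otimes\one\otimes\phi(\tau_\beta g)$ corresponding to $v^j$. Note that $L_0^j\pref=0$.

\medskip
\emph{Reduced dynamics.} The map $A\mapsto A\pref$ is a bijection from $\mm_\rS$ onto $\Ran P$. We set $\tn{A\pref}=\|A\|$ and use the same symbol for the induced norm of operators on $\Ran P$. Since $\|\xi\|\leq\tn\xi\leq\sqrt d\,\|\xi\|$, the two operator norms differ at most by a factor $\sqrt d$. Define $\Phi_N$ on $\Ran P$ by
\[
\Phi_NA\pref=P\alpha_N(A)\pref,\qquad A\in\mm_\rS.
\]
As $\alpha_N(A)$ acts trivially on the second factor of $\h$, we have $P\alpha_N(A)P=A'P$ with $A'\in\mm_\rS$ and $\|A'\|\leq\|A\|$. Hence
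\begin{equation}\label{contr}
\tn{\Phi_N}\leq1,\qquad\|\Phi_N\|\leq\sqrt d.
\end{equation}

\emph{Resonances.} Appendix \ref{app} gives an explicit bounded operator $W^j$ such that
\begin{equation}\label{Wprop}
W^j\text{ commutes with }\mm,\qquad W^j\pref=V^j\pref.
\end{equation}
Put $I^j=V^j-W^j$. For real $\theta$ let $U_\theta$ be the second quantization of the translation $h\mapsto h(\cdot+\theta,\cdot)$. Then $U_\theta P=PU_\theta=P$ and $U_\theta L^j_0U_\theta^{-1}=L_0^j+\theta\cN$. By (R), $I^j(\theta)=U_\theta I^jU_\theta^{-1}$ extends to a norm analytic family on $|\im\theta|<\theta_0$, and it changes the particle number by $\pm1$ (Appendix \ref{app}). Set
\[
L_0^j(\theta)=L_0^j+\theta\cN,\qquad K^j(\theta)=L_0^j(\theta)+\lambda_jI^j(\theta).
\]
For $\im\theta\geq0$, the operators $\e^{\ii tL_0^j(\theta)}=\e^{\ii tL_0^j}\e^{\ii t\theta\cN}$, $t\geq0$, form a contraction semigroup. Thus $\e^{\ii tK^j(\theta)}$ is given by a norm convergent Dyson series. All time integrals below are strong integrals.

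Fix any $\theta$ with $\vartheta=\im\theta\in(0,\theta_0)$. Our small parameter is
\[
\kappa=\vartheta^{-1}\max_j|\lambda_j|\,\|I^j(\theta)\|.
\]
The \emph{resonances} of step $j$ are the points of the spectrum of $K^j(\theta)$ in the half-plane $\im z<\vartheta/2$. For an eigenvalue $e$ of $L^j_\rS$, with eigenprojection $P^j_e\leq P$, the \emph{level shift operator} on $\Ran P_e^j$ is
\begin{equation}\label{lso}
\Lambda^j(e)=\lim_{\nu\downarrow0}P^j_eI^j(L_0^j-e+\ii\nu)^{-1}I^jP^j_e.
\end{equation}

\subsection{Proof of \eqref{expansion}}\label{proof}

\begin{theorem}[Dominant paths]\label{main}
Assume \textup{(R)} and \textup{(S)}. There are $c,C>0$ such that, for $\lmax<c$, all $t_j\geq0$, all $A\in\mm_\rS$ and all unit vectors $\psi_0=B\pref$ with $B\in\mm_\rS'$,
\begin{multline}\label{mainbound}
\Big|\ip{\psi_0}{\alpha_N(A)\psi_0}-\sum_{r_1,\dots,r_N}\e^{\ii\sum_jt_j\varepsilon^j(r_j)}\ip{\psi_0}{B\,\Pi_0(r_1,\dots,r_N)A\pref}\Big|\\
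\leq\big(\e^{CN\lmax^2}-1\big)\|A\|.
\end{multline}
The constants depend only on $d$, $\beta$, $\theta$ and the set of pairs $(H^j_\rS,v^j)$ that occur.
\end{theorem}

We obtain it by diagonalizing the matrices in the following result, which does not need (S).

\begin{theorem}[Product formula]\label{product}
Assume \textup{(R)} and $\kappa\leq1/(8d^2)$. For each step there is an operator $M^j$ on $\Ran P$, whose eigenvalues are the resonances of that step, such that for all $t_j\geq0$
\[
\tn{\Phi_N-\e^{\ii t_1M^1}\cdots\e^{\ii t_NM^N}}\leq3\big(\e^{16d^3N\kappa^2}-1\big).
\]
\end{theorem}

\emph{Remarks.} 1. The bound in Theorem \ref{product} does not involve the $H^j_\rS$, so it covers degenerate and overlapping resonances.

2. If the resonances are simple but the limits in (S) do not exist, then $\Pi_0$ is undefined. Theorem \ref{product} still yields \eqref{mainbound}, with the right and left eigenvectors of $M^j$ in place of $\eta^j$ and $\widetilde\eta^j$.

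\medskip
Throughout the proof we write $R_0=P$ and
\[
R_j=P\,\e^{\ii t_1K^1(\theta)}\cdots\e^{\ii t_jK^j(\theta)}.
\]

\subsubsection{Passage to the deformed semigroups}

\begin{proposition}\label{deform}
On $\Ran P$ we have $R_j=\Phi_j$.
\end{proposition}

\begin{proof}
We let $\theta$ vary, and begin with $\theta=0$ and a single step. For $Z\in\mm$, the operator $Z_t=\e^{\ii tL}Z\e^{-\ii tL}$ satisfies
\[
Z_t=\e^{\ii tL_0}Z\e^{-\ii tL_0}+\ii\lambda\int_0^t\e^{\ii(t-s)L_0}[V,Z_s]\e^{-\ii(t-s)L_0}\,\dd s.
\]
The free dynamics preserves $\mm$, so iteration shows that $Z_t\in\mm$. By \eqref{Wprop}, $[V,Z_s]\pref=IZ_s\pref$. Hence $Z_t\pref$ solves the Duhamel equation whose unique solution is $\e^{\ii tK(0)}Z\pref$. Using this once for each step proves the claim for $\theta=0$.

Now let $0\leq\im\theta<\theta_0$ and expand every factor of $R_jP$ in its Dyson series. Each integrand is a constant times
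\begin{equation}\label{word}
PX_1(\theta)\cdots X_n(\theta)P,
\end{equation}
where every $X_k(\theta)$ is of the form $I^l(\theta)$ or $\e^{\ii sL_0^l(\theta)}$. Only vectors with at most $n$ particles occur in \eqref{word}, and on these $\cN$ is bounded. Thus \eqref{word} is analytic in the whole strip $|\im\theta|<\theta_0$. It is constant for real $\theta$, where the $U_\theta$ cancel. So it is constant in the strip, and $R_jP$ does not depend on $\theta$.
\end{proof}

\subsubsection{An a priori bound}

\begin{proposition}\label{apriori}
If $\kappa\leq1/2$, then $\|R_j\Pb\|\leq2\sqrt d\,\kappa$ for all $j$ and all $t_1,\dots,t_j\geq0$.
\end{proposition}

\begin{proof}
For $0\leq s\leq t\leq t_1+\dots+t_j$, let $R(t)$ be the product $R_j$ for the process stopped at time $t$. Let $T_0(s,t)$ be the product of the free semigroups $\e^{\ii\tau L_0^l(\theta)}$ over the interval $[s,t]$, with earlier times to the left. Let $J(s)=\lambda_lI^l(\theta)$ when $s$ lies in step $l$. Duhamel's formula, applied to each factor of $R(t)$ from right to left, gives
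\[
R(t)=PT_0(0,t)+\ii\int_0^tR(s)J(s)T_0(s,t)\,\dd s.
\]
Multiply on the right by $\Pb$. We have $PT_0(0,t)\Pb=0$, and $\|T_0(s,t)\Pb\|\leq\e^{-\vartheta(t-s)}$ because $\cN\geq1$ on $\Ran\Pb$. The number $m=\sup_t\|R(t)\Pb\|$ is finite, as $t$ ranges over a bounded interval. Proposition \ref{deform} and \eqref{contr}, applied to the stopped process, give $\|R(s)\|\leq\sqrt d+m$. Since $\|J(s)\|\leq\kappa\vartheta$, we conclude that $m\leq\kappa(\sqrt d+m)$.
\end{proof}

\subsubsection{The resonance subspace}

Here the step is fixed, and we drop its index.

\begin{proposition}\label{bloch}
Let $\kappa\leq1/(8d^2)$. There are an operator $M$ on $\Ran P$ and a linear map $Y$ from $\Ran P$ into the domain of $K(\theta)$ such that
\begin{equation}\label{inter}
K(\theta)Y=YM,\qquad PY=\one,\qquad\|\Pb Y\|\leq8d^2\kappa.
\end{equation}
The eigenvalues of $M$ are the resonances, with the same multiplicities. Both $Y$ and $M$ are analytic in $\lambda$, and $M$ is even.
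\end{proposition}

\begin{proof}
The operator $L_0(\theta)$ is normal. It equals $L_\rS$ on $\Ran P$, and on $\Ran\Pb$ its spectrum lies in $\im z\geq\vartheta$. Let $\mathcal C$ be the boundary of the union of the discs of radius $\vartheta/2$ centred at the eigenvalues of $L_\rS$. Its length is at most $\pi\vartheta d^2$, and $\|(L_0(\theta)-z)^{-1}\|\leq2/\vartheta$ on $\mathcal C$.

By the Neumann series, the spectrum of $K(\theta)$ lies within $\kappa\vartheta$ of that of $L_0(\theta)$, so the part enclosed by $\mathcal C$ consists exactly of the resonances. The same series shows that the two resolvents differ by at most $8\kappa/\vartheta$ on $\mathcal C$. The Riesz projection
\[
Q=\frac1{2\pi\ii}\oint_{\mathcal C}(z-K(\theta))^{-1}\,\dd z
\]
is therefore analytic in $\lambda$ and satisfies $\|Q-P\|\leq4d^2\kappa\leq1/2$. In particular $Q$ and $P$ have equal rank, and $PQP$ has an inverse of norm at most $2$ on $\Ran P$. Put
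\[
Y=Q(PQP)^{-1},\qquad M=PK(\theta)Y=L_\rS+\lambda PI(\theta)Y.
\]
Then $Y$ is a bijection of $\Ran P$ onto the invariant subspace $\Ran Q$, with inverse $P$. So $M$ is similar to the restriction of $K(\theta)$ to $\Ran Q$. Together with $\Pb Q=\Pb(Q-P)$, this gives \eqref{inter}. Finally, conjugation by $(-1)^{\cN}$ replaces $\lambda$ by $-\lambda$ in $K(\theta)$ and acts trivially on $\Ran P$. Hence $M$ is even.
\end{proof}

\subsubsection{Separating the steps}

\begin{proof}[Proof of Theorem \ref{product}]
Put $E_j=\e^{\ii t_jM^j}$ and $b=16d^3\kappa^2\leq1$. By Proposition \ref{deform} we have $R_kY^j-\Phi_k=(R_k\Pb)(\Pb Y^j)$, where $\Phi_0=\one$. Propositions \ref{apriori} and \ref{bloch} thus give
\begin{equation}\label{key}
\tn{R_kY^j-\Phi_k}\leq b\qquad\text{for all }j,k.
\end{equation}
By \eqref{inter}, $\e^{\ii t_jK^j(\theta)}Y^j=Y^jE_j$. We use this identity twice. Multiplying it by $P$ gives $E_j=P\e^{\ii t_jK^j(\theta)}Y^j$. So \eqref{contr} and \eqref{key}, for the process made of step $j$ alone, yield
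\begin{equation}\label{Ebound}
\tn{E_j}\leq1+b\qquad\text{for all }t_j\geq0.
\end{equation}
Multiplying it by $R_{j-1}$ gives $R_jY^j=R_{j-1}Y^jE_j$. So \eqref{key} yields
\[
\tn{\Phi_j-\Phi_{j-1}E_j}\leq b+b(1+b)\leq3b.
\]
It follows that
\[
\Phi_N-E_1\cdots E_N=\sum_{j=1}^N(\Phi_j-\Phi_{j-1}E_j)E_{j+1}\cdots E_N
\]
has norm at most $3b\sum_{k=0}^{N-1}(1+b)^k\leq3(\e^{Nb}-1)$.
\end{proof}

\subsubsection{The sum over paths}

It remains to diagonalize a matrix. We use two textbook facts about a family of matrices $M(\mu)$ analytic near $\mu=0$.
\begin{itemize}
\item[(K1)] Each eigenprojection of $M(\mu)$ is a branch of an analytic function for small $\mu\neq0$. Either it is analytic at $0$, or its norm tends to infinity as $\mu\to0$ \cite[Chapter II, Theorems 1.8 and 1.9]{K}.
\item[(K2)] Let $M(0)$ be self-adjoint with eigenprojections $P_e$, and let each $P_eM'(0)P_e$ have simple spectrum on $\Ran P_e$. Then $M(\mu)$ has simple spectrum for small $\mu\neq0$, and its eigenprojections are analytic at $0$ \cite[Chapter II, Section 2.3]{K}.
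\end{itemize}
By Proposition \ref{bloch} these apply to $M^j$ with $\mu=\lambda_j^2$. We again drop the index.

\begin{lemma}\label{split}
\textup{(a)} Under \textup{(S)}, the eigenprojections of $M$ are
\[
\Pi(r)=|\eta(r)\rangle\langle\widetilde\eta(r)|+O(\lambda^2).
\]
\textup{(b)} Under \textup{(S)}, $\varepsilon(r)=e-\lambda^2\delta(r)+O(\lambda^4)$ for an eigenvalue $e$ of $L_\rS$, and $\eta(r)$, $\widetilde\eta(r)$ are right and left eigenvectors of $\Lambda(e)$ for the eigenvalue $\delta(r)$.

\noindent\textup{(c)} If every $\Lambda(e)$ has simple spectrum, then \textup{(S)} holds.
\end{lemma}

Only (a) is needed for \eqref{mainbound}. Parts (b) and (c) say how to compute the resonance data and how to check (S).

\begin{proof}
The eigenprojections $Q(r)$ of $K(\theta)$ and $\Pi(r)$ of $M$ are related by $\Pi(r)=PQ(r)Y$ and $Q(r)=Y\Pi(r)PQ$. Since $Y,Q\to P$ as $\lambda\to0$, one converges if and only if the other does, with the same limit. By (K1), a convergent $\Pi(r)$ is analytic in $\lambda^2$. This proves (a).

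Write $Y=P+\lambda Y_1+\cdots$ and $M=L_\rS+\lambda^2M_2+\cdots$, so that $PY_1=0$ and $M_2=PI(\theta)Y_1$. The first order of $K(\theta)Y=YM$ reads $(L_0(\theta)-e)Y_1P_e=-I(\theta)P_e$. Hence
\begin{equation}\label{M2}
P_eM_2P_e=-P_eI(\theta)(L_0(\theta)-e)^{-1}\Pb I(\theta)P_e=-\Lambda(e).
\end{equation}
For the last equality, write the resolvent in \eqref{lso} as $-\ii\int_0^\infty\e^{\ii s(L_0-e+\ii\nu)}\dd s$, use that \eqref{word} is independent of $\theta$, and let $\nu\downarrow0$. Now (c) follows from (K2).

For (b), note that $\varepsilon(r)=\operatorname{tr}M\Pi(r)$ is analytic in $\lambda^2$, and expand $M\Pi(r)=\varepsilon(r)\Pi(r)=\Pi(r)M$. Order zero shows that $\eta(r),\widetilde\eta(r)\in\Ran P_e$ for some $e$. Order $\lambda^2$, multiplied by $P_e$ on both sides, gives the two eigenvalue equations by \eqref{M2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c$ so small that Theorem \ref{product} and Lemma \ref{split} apply to all steps. Since \eqref{Ebound} holds for all $t_j\geq0$, we have $\im\varepsilon^j(r)\geq0$. By Lemma \ref{split}(a), the operators
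\[
D_j=\sum_r\e^{\ii t_j\varepsilon^j(r)}|\eta^j(r)\rangle\langle\widetilde\eta^j(r)|
\]
therefore satisfy $\tn{E_j-D_j}\leq C'\lambda_j^2$ uniformly in $t_j$. (For $\lambda_j=0$ we have $E_j=D_j$ by continuity.) Together with \eqref{Ebound}, this gives
\[
\tn{E_1\cdots E_N-D_1\cdots D_N}\leq(1+b+C'\lmax^2)^N-(1+b)^N.
\]
By Theorem \ref{product}, $\tn{\Phi_N-D_1\cdots D_N}\leq\e^{CN\lmax^2}-1$ for a suitable $C$.

The operator $B$ commutes with $\mm$ and $B^*\psi_0\in\Ran P$. Hence
\[
\ip{\psi_0}{\alpha_N(A)\psi_0}=\ip{\psi_0}{B\Phi_NA\pref}.
\]
For $\xi=A'\pref$ with $A'\in\mm_\rS$ we have $|\ip{\psi_0}{B\xi}|=|\ip{\psi_0}{A'\psi_0}|\leq\tn\xi$. Replacing $\Phi_N$ by $D_1\cdots D_N$ thus costs at most the right side of \eqref{mainbound}. Multiplying out the product gives the sum over paths.
\end{proof}

\section{Application: details and proofs}\label{appl}

Take $d=2$, $H_\rS=\frac\Delta2\sigma_z$ with $\Delta>0$, and $v=\sigma_x\otimes\phi(g)$ with $g(k)=|k|^{-1/2}\e^{-|k|^4}$. Then (R) holds with $\theta_0=\pi/\beta$, and
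\[
\gamma(u):=(1+\e^{-\beta u})\int_{S^2}|\tau_\beta g(u,\sigma)|^2\,\dd\sigma=2\pi\e^{-2u^2}.
\]
The eigenvalues $\pm\Delta$ of $L_\rS$ are simple, and $0$ is double. Inserting $V$ and \eqref{W} into \eqref{lso}, one finds (compare \cite[Section 3.2]{MS})
\[
\Lambda(\pm\Delta)=\frac12\int_{\mathbb R}\frac{\gamma(u)\,\dd u}{u\mp\Delta+\ii0},\qquad
\operatorname{tr}\Lambda(0)=\Lambda(\Delta)+\Lambda(-\Delta)=-\ii\pi\gamma(\Delta).
\]
Also $\Lambda(0)\pref=0$, because $I\pref=0$. So $\Lambda(0)$ has simple spectrum and (S) holds. For small $\lambda\neq0$, the resonances $\varepsilon_\pm$ near $\pm\Delta$ satisfy
\[
\im\varepsilon_\pm=\tfrac\pi2\gamma(\Delta)\lambda^2+O(\lambda^4)>0.
\]
Fix such a $\lambda$. As $\sigma_x\pref\in\Ran(P_\Delta+P_{-\Delta})$, the operator $D(t)=\sum_r\e^{\ii t\varepsilon(r)}|\eta(r)\rangle\langle\widetilde\eta(r)|$ satisfies
\begin{equation}\label{decay}
D(t)\sigma_x\pref\to0\qquad(t\to\infty).
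\end{equation}

\textbf{The remainder is not uniform in $N$.} Let $A=\sigma_x$, and let the spin start in the eigenstate of $\sigma_x$ with eigenvalue $1$. Take $N$ even, $t_j=t/N$ and $\lambda_j=(-1)^j\lambda$. Since $M$ is even in $\lambda$, all steps have the same resonance data, and $D_1\cdots D_N=D(t)$. By \eqref{decay} we can fix $t\in(2\pi/\Delta)\mathbb N$ so that the sum over paths has modulus at most $1/2$ for every $N$. On the other hand, Trotter's product formula gives
\[
\big(\e^{\ii(t/N)(L_0-\lambda V)}\e^{\ii(t/N)(L_0+\lambda V)}\big)^{N/2}\to\e^{\ii tL_0}
\]
strongly as $N\to\infty$. Hence $\ip{\psi_0}{\alpha_N(\sigma_x)\psi_0}\to\cos\Delta t=1$. In the limit, the remainder has modulus at least $1/2$, however small $\lambda$ is.

\medskip
\textbf{The deformation must be kept between the steps.} In \cite{MS}, projections $P$ are inserted between the undeformed propagators by means of a bound $\|\Pb\alpha_N(A)\pref\|\leq C\lmax\|A\|$. Its constant cannot be independent of the durations. Indeed, $\alpha_1(\sigma_x)\pref$ is a unit vector, while Theorem \ref{main} and \eqref{decay} show that $\|P\alpha_1(\sigma_x)\pref\|=O(\lambda^2)$ for large $t_1$. So $\|\Pb\alpha_1(\sigma_x)\pref\|$ is then close to $1$. It is the deformed block $R_j\Pb$ that stays small at all times.

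\appendix
\section{Araki--Wyss representation}\label{app}

Since $\e^{\ii tu}\tau_\beta g=\tau_\beta(\e^{\ii t|k|^2}g)$, the free dynamics preserves $\mm$. By linearity it suffices to construct $W$ for a single term $V=G\otimes\one\otimes\phi(f)$ with $f=\tau_\beta g$. Put
\begin{equation}\label{W}
W=\one\otimes\overline G\otimes\widetilde\phi(f),\qquad
\widetilde\phi(f)=\frac1{\sqrt2}\big[a^*(f)(-1)^{\cN}+(-1)^{\cN}a(\e^{-\beta u}f)\big].
\end{equation}
We have $\widetilde\phi(f)\psi_\rR=\phi(f)\psi_\rR$ and $\sum_kG\varphi_k\otimes\varphi_k=\sum_k\varphi_k\otimes\overline G\varphi_k$. Thus $W\pref=V\pref$. For $h=\tau_\beta g'$, the anticommutation relations give
\[
[\phi(h),\widetilde\phi(f)]=\tfrac12\big(\ip hf-\ip{\e^{-\beta u}f}h\big)(-1)^{\cN}.
\]
By \eqref{tau}, $\overline{f(-u,\sigma)}=\e^{-\beta u/2}f(u,\sigma)$, and likewise for $h$. The substitution $u\to-u$ then shows that the commutator vanishes. This proves \eqref{Wprop}. Because $\pref$ is cyclic for $\mm$, the two properties \eqref{Wprop} determine $W$. So $K^j(\theta)$ is the operator that \cite{JP2,MS} define through modular theory.

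For real $\theta$, conjugation by $U_\theta$ turns each $a^*(h)$ and $a(h)$ in $I=V-W$ into $a^*(h_\theta)$ and $a(h_{\bar\theta})$, where $h_\theta=h(\cdot+\theta,\cdot)$. Now $a^*$ is linear, $a$ is antilinear, and $\|a^*(h)\|=\|a(h)\|=\|h\|$. By (R), both expressions are therefore norm analytic in $|\im\theta|<\theta_0$. They change the particle number by $\pm1$.

\end{document}
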